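\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lll}{Local lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Cube colorings, fixed points, and the local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the vertices of a triangulated $d$-dimensional lattice cube of side $n$ so that every simplex carries at most $m+1$ colors. Matdinov and Karasev showed that some color then occupies at least $f(d,m)n^{d-m}$ vertices. We give a short proof, which combines Brouwer's fixed point theorem with one application of the Lov\'asz local lemma.
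\end{abstract}

\maketitle

\section{Introduction}

By Lebesgue's covering theorem, or by the Hex theorem~\cite{gale}, every coloring of a $d$-dimensional lattice cube of side $n$ in $d$ colors contains a monochromatic path between two opposite facets. In particular, some monochromatic component has at least $n$ points.

With fewer colors one expects larger components. Matou\v{s}ek and P\v{r}\'{\i}v\v{e}tiv\'y~\cite{mp} and Kanel-Belov (see~\cite{kb}) conjectured that $m+1$ colors force a component whose size has order at least $n^{d-m}$, and the case of two colors was settled in~\cite{mp}. The conjecture was proved independently by Karasev~\cite{kar} and Matdinov~\cite{mat}.

We give a new proof of the stronger form due to Matdinov, with an explicit constant:

\begin{theorem}
\label{main}
Let $0\le m<d$ and $n\ge 1$. Divide $Q=[0,n]^d$ into unit cubes, and let $T$ be a triangulation that subdivides the $(m+1)$-skeleton of this partition without adding vertices. Color the vertices, using any number of colors, so that no $(m+1)$-simplex of $T$ receives $m+2$ distinct colors. Then some color appears on more than $f(d,m)(n+1)^{d-m}$ vertices, where
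$$
f(d,m)^{-1}=e\binom dm 2^{m(d-m+2)}.
$$
\end{theorem}

\begin{remark}
If each cubical $(m+1)$-face carries at most $m+1$ colors, then every such $T$ satisfies the hypothesis. So the theorem includes the version stated without a triangulation.
\end{remark}

\begin{remark}
\label{components}
Give each monochromatic component of the graph of $T$ a color of its own. Two vertices of a simplex that had the same color still do, so the hypothesis is preserved. Hence the large monochromatic set can be taken to be connected.
\end{remark}

The earlier proofs known to us, those of~\cite{kar} and~\cite{mat}, are in the spirit of Gromov's work~\cite{grom}. Each establishes a filling inequality for cycles or cocycles in the cube, and applies it in an induction through the dimensions while controlling the size of the chains produced. The proof below needs no chains, no filling inequality and no induction. We choose a lattice point for every color, and these points define an explicit map of the $(m+1)$-skeleton to itself. This map always has a fixed point. On the other hand, if all color classes are small, then a random choice of the points gives, with positive probability, a map without fixed points. In Section~\ref{corollaries} we deduce the conjecture in its original form and obtain a second value of the constant.

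The ingredients are known, but we have not found this combination in the literature. Mapping a space to the nerve of a covering and back is a classical device of dimension theory, and Gale~\cite{gale} derives the Hex theorem from Brouwer's theorem. The map~\eqref{map} is built from a geometric form of the iterated Alexander--Whitney diagonal; compare~\cite{maz,ms}. Random choices are used in the filling arguments of~\cite{grom,kar2}.

\section{Proof of Theorem~\ref{main}}

By a \emph{face} we mean a closed face of one of the unit cubes. Write $X_k$ for the union of the $k$-faces, that is, the set of points of $Q$ with at least $d-k$ integer coordinates. On an $m$-face $\sigma$ exactly $d-m$ coordinates are constant; if the $i$th is one of them, we denote its value by $\sigma_i$. The \emph{colors of} $\sigma$ are the colors of its $2^m$ vertices. Number all the colors $1,\ldots,r$.

\begin{definition}
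A \emph{marking} $p$ assigns to each color $c$ a lattice point
$$
p(c)=(p_1(c),\ldots,p_d(c))\in\{0,\ldots,n\}^d.
$$
It \emph{matches} an $m$-face $\sigma$ if, for every coordinate $i$ that is constant on $\sigma$, there is a color $c$ of $\sigma$ with $p_i(c)=\sigma_i$.
\end{definition}

The hypothesis on the coloring enters only through the next statement, which we prove at the end of the section.

\begin{lemma}
\label{match}
Every marking matches some $m$-face.
\end{lemma}

We combine it with the local lemma of Erd\H{o}s and Lov\'asz~\cite{el}, in its usual symmetric form~\cite[Corollary~5.1.2]{as}.

\begin{lll}
Suppose that each event in a finite family has probability at most $q$ and is mutually independent of all but at most $D$ of the others. If $eq(D+1)\le 1$, then with positive probability none of the events occurs.
\end{lll}

Let $M$ be the size of the largest color class. Choose all the numbers $p_i(c)$ independently and uniformly from $\{0,\ldots,n\}$, and let $A_\sigma$ be the event that $p$ matches the $m$-face $\sigma$. Since $\sigma$ has at most $2^m$ colors and $d-m$ constant coordinates,
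$$
\Pr(A_\sigma)\le q:=\left(\frac{2^m}{n+1}\right)^{d-m}.
$$

The event $A_\sigma$ is determined by the points $p(c)$ for the colors $c$ of $\sigma$. It is therefore mutually independent of the events of all faces that share no color with $\sigma$. A vertex lies in at most $2^m\binom dm$ faces of dimension $m$, and at most $2^mM$ vertices have one of the colors of $\sigma$. So at most $D+1:=4^m\binom dm M$ faces of dimension $m$, including $\sigma$ itself, share a color with $\sigma$.

By Lemma~\ref{match} some $A_\sigma$ always occurs. Hence $eq(D+1)>1$, that is,
$$
e\left(\frac{2^m}{n+1}\right)^{d-m}4^m\binom dm M>1.
$$
This is the assertion of the theorem.

\begin{proof}[Proof of Lemma~\ref{match}]
For a color $c$, let $t_c\colon X_{m+1}\to[0,1]$ be the function that is linear on each simplex of $T$, equals $1$ at the vertices of color $c$, and vanishes at the other vertices. Then $\sum_c t_c(x)=1$. By the hypothesis on the coloring, at most $m+1$ of the numbers $t_c(x)$ are nonzero.

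Cut the segment $[0,d]$ into consecutive closed intervals $J_1(x),\ldots,J_r(x)$ of lengths $d\,t_1(x),\ldots,d\,t_r(x)$. Define a continuous map $F\colon X_{m+1}\to Q$ by
\begin{equation}
\label{map}
F_i(x)=\sum_{c=1}^r p_i(c)\cdot\operatorname{length}\bigl(J_c(x)\cap[i-1,i]\bigr),
\qquad i=1,\ldots,d.
\end{equation}
Each $F_i(x)$ is a weighted average of the numbers $p_i(c)$, so $F(x)$ does lie in $Q$. At most $m+1$ of the intervals $J_c(x)$ have positive length, so there are at most $m$ cut points in $(0,d)$. Consequently at least $d-m$ of the segments $[i-1,i]$ lie within a single $J_c(x)$, and for each of these indices $i$
\begin{equation}
\label{uncut}
F_i(x)=p_i(c)\quad\text{for some color $c$ with } t_c(x)>0.
\end{equation}
In particular, $F$ takes its values in $X_m$.

The skeleton $X_m$ contracts to a point inside $X_{m+1}$: shrink the first coordinate to $0$, then the second, and so on. Only one coordinate moves at a time, so at least $d-m-1$ coordinates are integers at every moment. Thus $F\colon X_{m+1}\to X_{m+1}$ is homotopic to a constant map. Since $X_{m+1}$ is a subcomplex of $Q$, the homotopy extension property~\cite[Proposition~0.16]{hat} lets us extend $F$ to a continuous map $Q\to X_{m+1}\subseteq Q$. By Brouwer's theorem the extension has a fixed point $x$. This point lies in $X_{m+1}$, so $F(x)=x$.

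Take $d-m$ indices $i$ satisfying~\eqref{uncut} at this point. The coordinates $x_i=F_i(x)$ are integers, so $x$ belongs to an $m$-face $\sigma$ on which precisely these coordinates are constant. As $\sigma$ is a union of simplices of $T$, every color $c$ with $t_c(x)>0$ is a color of $\sigma$. Now~\eqref{uncut} says that $p$ matches $\sigma$.
\end{proof}

\section{Some corollaries}
\label{corollaries}

The theorem is now proved, and we record two consequences. The first is the original conjecture.

\begin{corollary}
\label{cubes}
Let $0\le m<d$, and color the $n^d$ unit cubes of $Q$ in $m+1$ colors. Call two cubes adjacent if they have a common point. Then some monochromatic component contains more than $f(d,m)n^{d-m}$ cubes.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$ the centers of the cubes are the vertices of a lattice cube of side $n-1$. Triangulate its $(m+1)$-skeleton without adding vertices. The ends of any edge are centers of adjacent cubes, so Theorem~\ref{main} and Remark~\ref{components} give the claim.
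\end{proof}

The second comes from a closer look at the same fixed point. For fixed $m$ it makes the reciprocal of the constant polynomial in $d$.

\begin{corollary}
\label{constant}
Theorem~\ref{main} and Corollary~\ref{cubes} also hold with
$$
f(d,m)^{-1}=2^{m+2}(m+1)!\binom dm.
$$
\end{corollary}

\begin{remark}
In the setting of Corollary~\ref{cubes}, the arXiv version of~\cite{kar} gives the value $2^{2m-1}(m+1)!\binom dm+O(1/n)$ for this reciprocal. Ours is smaller for $m\ge4$ and has no error term.
\end{remark}

\begin{proof}
Fix a marking and a fixed point $x$ of the map~\eqref{map}. Let $\tau$ be the smallest simplex of $T$ containing $x$, let $\sigma$ be the smallest face containing $x$, and put $k=\dim\tau$. Then $\tau\subseteq\sigma$, and $\dim\sigma\le m$ is the number of non-integer coordinates of $x$. The coordinate $x_i=F_i(x)$ is an integer unless $(i-1,i)$ contains a cut point. Therefore
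$$
k\le\dim\sigma\le\#\{\text{cut points in }(0,d)\}=\#\{\text{colors of }\tau\}-1\le k,
$$
and equality holds throughout. So $\tau$ has distinct colors $c_0<\dots<c_k$, the face $\sigma$ has $k$ non-constant coordinates $i_1<\dots<i_k$, and the $j$th cut point lies in $(i_j-1,i_j)$. Putting $i_0=0$ and $i_{k+1}=d+1$, we obtain
\begin{equation}
\label{refined}
p_i(c_j)=\sigma_i\quad\text{whenever } 0\le j\le k \text{ and } i_j<i<i_{j+1},
\end{equation}
where $\sigma_i$ again denotes the value of a constant coordinate.

Now take a random marking. For each $k\le m$ and each $k$-simplex $\tau$ that has $k+1$ distinct colors and lies in a $k$-face $\sigma$, let $B_\tau$ be the event~\eqref{refined}. We have just shown that some $B_\tau$ always occurs. Each $B_\tau$ has probability $(n+1)^{k-d}\le(n+1)^{m-d}$ and is determined by the points of at most $m+1$ colors.

A lattice $k$-simplex in a $k$-face has volume at least $1/k!$, so a vertex belongs to at most $a_k=2^k\binom dk k!$ of the $k$-simplices under consideration. For $k<m$ we have $a_{k+1}/a_k=2(d-k)\ge4$, whence $a_0+\dots+a_m\le\frac43a_m$. Thus each $\tau$ shares a color with at most $\frac43(m+1)a_mM$ of these simplices, itself included. The local lemma gives
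$$
\tfrac43\,e\,(m+1)\,a_m M>(n+1)^{d-m}.
$$
Since $\frac43e<4$, this is the required bound in Theorem~\ref{main}, and Corollary~\ref{cubes} follows from it as before.
\end{proof}

\end{document}
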